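# Extremal Jacobi forms and five-torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Duncan and Harvey proved that the space of extremal Jacobi forms of index $m-1$ is one-dimensional if $m-1$ divides $12$, and zero otherwise. The known proofs pass through mock modular forms and the non-vanishing of central $L$-values. We give a short proof that uses neither. Its main step is to multiply two weight one forms and sum over the $5$-torsion points. The sum is a modular form of weight $2$ for $\mathrm{SL}_2(\mathbb Z)$, so it vanishes, and its constant term determines $m$. Every computation can be done by hand.

## 1. The theorem

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $y=e(z)$. A *Jacobi form* of weight $k$ and index $m$ will mean a meromorphic function on $\mathbb H\times\mathbb C$ such that

$$f\Big(\gamma\tau,\frac{z}{c\tau+d}\Big)=(c\tau+d)^k\,e\Big(\frac{mcz^2}{c\tau+d}\Big)f(\tau,z),\qquad \gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z),\tag{M}$$

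$$f(\tau,z+\lambda\tau+\mu)=q^{-m\lambda^2}y^{-2m\lambda}f(\tau,z),\qquad \lambda,\mu\in\mathbb Z.\tag{E}$$

A holomorphic one, $f=\sum c(n,r)q^ny^r$, is *weak* if only terms with $n\ge0$ occur. It is a *cusp form* if only terms with $r^2<4mn$ occur. We write $f_0(y)$ for the limit of $f(\tau,z)$ as $\tau\to i\infty$.

Let $\eta$ be the Dedekind eta function, and put

$$\vartheta(z)=q^{1/8}(y^{1/2}-y^{-1/2})\prod_{n\ge1}(1-q^n)(1-q^ny)(1-q^ny^{-1}),$$

$$\Psi=\frac{\eta^3\,\vartheta(2z)}{\vartheta(z)^2}=\frac{y+1}{y-1}\prod_{n\ge1}\frac{(1-q^n)^2(1-q^ny^2)(1-q^ny^{-2})}{(1-q^ny)^2(1-q^ny^{-1})^2}.\tag{1}$$

For a fixed integer $m\ge2$, put

$$\operatorname{Av}[F]=\sum_{k\in\mathbb Z}q^{mk^2}y^{2mk}F(q^ky),\qquad R_{a,b}(y)=\frac{y+1}{y-1}\big(a+b(y+y^{-1})\big).$$

**Definition.** A weak Jacobi form $\phi$ of weight $0$ and index $m-1$ is *extremal* if, for some $a,b\in\mathbb C$,

$$\Psi\phi=\operatorname{Av}[R_{a,b}]+\sum_{r=1}^{m-1}h_r(q)\operatorname{Av}[y^r-y^{-r}],\tag{2}$$

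where each $h_r$ is a power series containing only powers $q^n$ with $4mn>r^2$. The space of such $\phi$ is denoted $J^{\rm ext}_{0,m-1}$.

This is the definition of [CDH, §2.5], multiplied by $\Psi$. Indeed, with $h=(m-1)/4$, the $N=4$ characters used there satisfy

$$\Psi\,\mathrm{ch}_{h,0}=\operatorname{Av}[R_{1,0}],\qquad \Psi\,\mathrm{ch}_{h,1/2}=-\operatorname{Av}[R_{0,1}],\qquad \Psi\,\mathrm{ch}_{h+n,r/2}=(-1)^rq^n\operatorname{Av}[y^r-y^{-r}].$$

The restriction $m\ge2$ is implicit in [CDH], since the characters are defined only in that range.

**Theorem** (Cheng–Duncan–Harvey [CDH, Theorem 2.2]). *The dimension of $J^{\rm ext}_{0,m-1}$ is $1$ if $m-1$ divides $12$, and $0$ otherwise.*

### Earlier proofs

The difficult part is non-existence. In [CDH] a non-zero extremal form is shown to force $L(f,1)=0$ for every newform $f$ of weight $2$ and level $m$. This uses mock modularity, the Bruinier–Funke pairing, and Skoruppa's lift and Waldspurger-type formula for skew-holomorphic Jacobi forms. The proof is completed by Rankin–Selberg computations, Ellenberg's effective non-vanishing estimate, tables of $L$-values for the 430 prime levels below 3000, and explicit linear algebra for $m=9$ and $25$.

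The simplest earlier route known to me is that of Cheng and Duncan [CD], who classify the larger class of optimal mock Jacobi theta functions. They replace the estimate and the tables by Abel's theorem, which reduces the problem to a finite list of genus zero groups. Their argument still needs mock modularity, the lift and the Waldspurger-type formula.

For uniqueness, both papers rely on Skoruppa's theorem that there are no holomorphic Jacobi forms of weight one [Sk]. Its proof uses the Serre–Stark basis theorem and the decomposition of Weil representations; see [LW] for a recent account.

### What is new

* Non-existence follows from $M_2(\mathrm{SL}_2(\mathbb Z))=0$ and a four-line table (§5). The key is the orthogonality relation of Lemma 3, which to my knowledge has not been used for this problem.
* The case of Skoruppa's theorem needed for uniqueness gets a direct one-page proof (§6).

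Thus the whole proof rests only on the textbook facts listed in §2. It does not reprove the more general classification in [CD].

Several ingredients are borrowed. Lemma 1 is a special case of a well-known identity [G, Lemma 1.10], and [CDH] deduce uniqueness from it in the same way. The forms in §4 are known; see [G] for $m\le5$ and [DO, Appendix B] for $m=7,13$. Specialisation at torsion points is classical; see [EZ, Theorem 1.3] and [G, §2]. Section 6 adapts the bounded-denominator idea of Serre and Stark [SS] and ends with a standard index-lowering step (cf. [SZ]).

## 2. Standard facts

**(F1)** For $\mathrm{SL}_2(\mathbb Z)$ we have $M_0=\mathbb C$ and $M_2=0$.

**(F2)** The function $\vartheta$ is odd, its zeros are simple and form the lattice $\mathbb Z\tau+\mathbb Z$, and $\vartheta'(0)=2\pi i\eta^3$. A finite product $\prod_s(\vartheta(sz)/\eta^3)^{n_s}$ with $n_s\in\mathbb Z$ is a Jacobi form of weight $-\sum n_s$ and index $\frac12\sum n_ss^2$, provided this index is an integer [G, Example 1.1]. In particular, $\Psi$ has weight $1$ and index $1$. Its poles are simple and lie on the lattice, and its residue at $z=0$ is $1/(\pi i)$.

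**(F3)** The ring of weak Jacobi forms is generated by five forms with integer Fourier coefficients [EZ, §9]. They are $E_4$, $E_6$, $\vartheta(2z)/\eta^3$, and two forms of index $1$ and weights $-2$ and $0$:
$$A=y-2+y^{-1}+O(q),\qquad B=y+10+y^{-1}+O(q).$$

**(F4)** The coefficient $c(n,r)$ of a cusp form of index $m$ depends only on $D=r^2-4mn$ and $r\bmod 2m$. Call it $C(D,r)$, and put $C(D,r)=0$ if $D$ is not an integer congruent to $r^2$ modulo $4m$. For primes $\ell\nmid 2m$ there are commuting Hecke operators $T_\ell$ on the cusp forms of weight $k$ and index $m$. The coefficients of $T_\ell f$ are
$$C(\ell^2D,\ell r)+\ell^{k-2}\Big(\frac D\ell\Big)C(D,r)+\ell^{2k-3}C(D/\ell^2,\ell^{-1}r),$$
where $\ell^{-1}$ is taken modulo $2m$ [EZ, Theorem 2.2 and §4].

## 3. Uniqueness

For fixed $y\neq1$ we have
$$\operatorname{Av}[R_{a,b}]=R_{a,b}(y)+O(q^{m-1}).\tag{3}$$
So (2) implies $\phi_0=a+b(y+y^{-1})$.

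**Lemma 1.** *Let $\phi$ be a weak Jacobi form of weight $0$ and index $m-1$ with $\phi_0=a+b(y+y^{-1})$. Then $\phi(\tau,0)=a+2b$, and*
$$(m-1)(a+2b)=12b.\tag{4}$$

*Proof.* The function $G=\phi\cdot\big(2\pi i z\,\eta^3/\vartheta(z)\big)^{2m-2}$ satisfies $G(\gamma\tau,z/(c\tau+d))=G(\tau,z)$. Hence its Taylor coefficient of $z^j$ lies in $M_j$. At $q=0$ it equals
$$(a+2b\cos2\pi z)\Big(\frac{\pi z}{\sin\pi z}\Big)^{2m-2}=a+2b+\frac{\pi^2}{3}\big((m-1)(a+2b)-12b\big)z^2+\cdots.$$
Now apply (F1). ∎

Suppose $\phi$ is extremal and $b=0$. Then $a=0$ by (4), so (2) shows that $\Psi\phi$ is a cusp form of weight $1$. It vanishes by Proposition 4 in §6, whose proof is independent of §§3–5.

Therefore $\phi\mapsto b$ is injective, and $\dim J^{\rm ext}_{0,m-1}\le1$. A non-zero extremal form can be scaled so that
$$\phi_0=y+a+y^{-1},\qquad m=1+\frac{12}{a+2}.\tag{5}$$

## 4. Existence

Consider the following functions.

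| $m$ | $\phi^{(m)}$ | $a$ |
|---|---|---|
| $2$ | $B$ | $10$ |
| $3$ | $(B^2-E_4A^2)/24$ | $4$ |
| $4$ | $\vartheta(2z)^2/\vartheta(z)^2$ | $2$ |
| $5$ | $\vartheta(3z)/\vartheta(z)$ | $1$ |
| $7$ | $\vartheta(4z)/\vartheta(2z)$ | $0$ |
| $13$ | $\vartheta(z)\vartheta(6z)/\big(\vartheta(2z)\vartheta(3z)\big)$ | $-1$ |

In each quotient the zeros of the denominator are cancelled by the numerator. By (F2) and (F3), $\phi=\phi^{(m)}$ is therefore a weak Jacobi form of weight $0$ and index $m-1$, with $\phi_0=y+a+y^{-1}$. We show that it is extremal.

Both $\Psi\phi$ and $\operatorname{Av}[R_{a,1}]$ are odd in $z$ and satisfy (E) with index $m$. Their poles are simple and lie on the lattice. By Lemma 1, both have residue $(a+2)/(\pi i)$ at $z=0$. So their difference $F$ is holomorphic. Oddness and (E) then give
$$F=\sum_{r=1}^{m-1}h_r(q)\operatorname{Av}[y^r-y^{-r}],$$
where $h_r$ is the coefficient of $y^r$ in $F$.

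We must show that $F$ contains no term $q^ny^r$ with $0<r<m$ and $4mn\le r^2$. Such a term has $n<m-1$. By (3) we may therefore replace $F$ by $\Psi\phi-R_{a,1}$, which is $O(q)$. This leaves $n\ge1$. For $m\le5$ there is nothing to check, since $(m-1)^2<4m$. The remaining terms are:

* for $m=7$, the term $qy^6$;
* for $m=13$, the terms $qy^r$ with $8\le r\le12$, and $q^2y^{11}$, $q^2y^{12}$.

In these two cases
$$\Psi\phi^{(7)}=\frac{\eta^3\vartheta(4z)}{\vartheta(z)^2},\qquad \Psi\phi^{(13)}=\frac{\eta^3\vartheta(6z)}{\vartheta(z)\vartheta(3z)}.$$
The product formula for $\vartheta$ writes each as $R_{a,1}(y)\,(1+P_1q+P_2q^2+\cdots)$ with Laurent polynomials $P_n(y)$. Also $R_{a,1}(y)=O(y)$ as $y\to\infty$.

For $m=7$ we have $\deg P_1\le4$, so the coefficient of $q$ has degree at most $5$. For $m=13$ we have $\deg P_1\le6$ and $\deg P_2\le 6+3$, because the factor $1-qy^6$ occurs only once, in the numerator. So the coefficients of $q$ and $q^2$ have degrees at most $7$ and $10$. None of the listed terms occurs, and all six forms are extremal.

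## 5. Non-existence

### Torsion values

For a Jacobi form $f$ of weight $1$ and index $m$, and $v=(\alpha,\beta)\in\mathbb Q^2$, put
$$f[v](\tau)=e\big(m\alpha(\alpha\tau+\beta)\big)\,f(\tau,\alpha\tau+\beta).$$
Then, for $\lambda,\mu\in\mathbb Z$ and $\gamma\in\mathrm{SL}_2(\mathbb Z)$,
$$f[v+(\lambda,\mu)]=e\big(m(\alpha\mu-\beta\lambda)\big)f[v],\qquad f[v](\gamma\tau)=(c\tau+d)\,f[v\gamma](\tau).\tag{6}$$
The first identity follows directly from (E). For the second, let $(\alpha',\beta')=v\gamma$ and $z=\alpha'\tau+\beta'$. Then $\alpha\,\gamma\tau+\beta=z/(c\tau+d)$ and $\alpha+cz=\alpha'(c\tau+d)$, and (M) gives the claim.

Let $V_N=\frac1N\mathbb Z^2\setminus\mathbb Z^2$. Call $f$ *$N$-admissible* if, for every $v=(\alpha,\beta)\in V_N$, the function $f[v]$ is holomorphic on $\mathbb H$ and has a finite limit at $i\infty$, and this limit is $0$ whenever $\alpha\notin\mathbb Z$.

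**Lemma 2.**

1. *If $\phi\in J^{\rm ext}_{0,m-1}$ and $N<m$, then $\Psi\phi$ is $N$-admissible.*
2. *The forms $\Psi(\tau,z)$ and $\Psi(\tau,2z)$, of indices $1$ and $4$, are $5$-admissible.*

*Proof.* Let $f$ be $\Psi\phi$ or $\Psi$. Its poles lie on the lattice, so $f[v]$ is holomorphic. If $\alpha=0$, then $f[v]$ tends to the finite value $f_0(e(\beta))$. By (6) it remains to treat $0<|\alpha|\le\frac12$. Put $y=e(\alpha\tau+\beta)$.

(1) Consider the $k$-th term of each average in (2), and set $t=k+\alpha$. Then $|t|\ge1/N$, and
$$|q^ky|=|q|^t,\qquad \big|e\big(m\alpha(\alpha\tau+\beta)\big)\,q^{mk^2}y^{2mk}\big|=|q|^{mt^2}.$$
As $q\to0$ we have $R_{a,b}(q^ky)=O(|q|^{-|t|})$, uniformly in $k$. Let $n_r$ be the least integer greater than $r^2/4m$. Then (2) gives
$$\big|(\Psi\phi)[v]\big|\ll\sum_{t\in\alpha+\mathbb Z}\Big(|q|^{mt^2-|t|}+\sum_{r=1}^{m-1}|q|^{mt^2-r|t|+n_r}\Big).$$
The first exponent is positive because $|t|\ge1/N>1/m$. The others are positive because $r^2<4mn_r$. All of them grow quadratically in $t$, so the sum tends to $0$.

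(2) For $0<|\alpha|\le\frac12$ the right side of (1) stays bounded as $q\to0$. Hence $\Psi[v]=O(|q|^{\alpha^2})$. For $g=\Psi(\tau,2z)$ we have $g[v]=\Psi[2v]$, and $2$ is invertible modulo $5$. ∎

**Lemma 3.** *Let $f$ and $g$ be $N$-admissible Jacobi forms of weight $1$ whose indices add up to a multiple of $N$. Then*
$$\sum_{\zeta^N=1,\ \zeta\neq1}f_0(\zeta)\,g_0(\zeta)=0.$$

*Proof.* By the first identity in (6), the product $f[v]\,g[v]$ depends only on the class of $v\in V_N$ modulo $\mathbb Z^2$. The group $\mathrm{SL}_2(\mathbb Z)$ permutes these classes. So the second identity and admissibility give
$$\sum_{v\in V_N/\mathbb Z^2}f[v]\,g[v]\in M_2=0.$$
Let $\tau\to i\infty$. Only the classes $v=(0,j/N)$ with $0<j<N$ contribute. ∎

### Determining $m$

Let $m>5$, and let $\phi$ be a non-zero extremal form, scaled as in (5). In particular $a$ is real. We must show that $m$ is $7$ or $13$. We apply Lemma 3 with $f=\Psi\phi$. Writing $x=\zeta+\zeta^{-1}$, we have
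$$f_0(\zeta)=\Psi_0(\zeta)\,(x+a),\qquad \Psi_0(\zeta)=\frac{\zeta+1}{\zeta-1}\in i\mathbb R.$$

**Step 1: $5\nmid m$ and $m\neq9$.** If $N$ is a proper divisor of $m$, we may take $g=f$. Since each $f_0(\zeta)$ is purely imaginary, Lemma 3 forces all of them to vanish.

If $5\mid m$, take $N=5$. Then $x+a=0$ for both roots of $x^2+x-1$, which is impossible. If $m=9$, take $N=3$. Then $a=1$, whereas (5) gives $a=-\frac12$.

**Step 2: the other residues modulo $5$.** Take $N=5$. Now $x$ runs twice over the roots of $x^2+x-1$. From $(x-2)(x+3)=-5$ we obtain
$$\Psi_0(\zeta)^2=\frac{x+2}{x-2}=-\frac{4x+7}{5},\qquad \Psi_0(\zeta)\Psi_0(\zeta^2)=\frac{x}{x-2}=-\frac{2x+1}{5}.$$
The sums of $1$, $x$ and $x^2$ over the two roots are $2$, $-1$ and $3$. So if $-5\,\Psi_0(\zeta)g_0(\zeta)=ux+w$, then Lemma 3 says
$$0=\sum_x(x+a)(ux+w)=3u-w+(2w-u)a.\tag{7}$$

Choose $g$ from the following table. Each choice is $5$-admissible by Lemma 2 and §4, and its index is congruent to $-m$ modulo $5$.

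| $m \bmod 5$ | $g$ | index of $g$ | $ux+w$ | equation (7) | by (5) |
|---|---|---|---|---|---|
| $1$ | $\Psi(\tau,2z)$ | $4$ | $2x+1$ | $5=0$ | impossible |
| $2$ | $\Psi\phi^{(13)}$ | $13$ | $(4x+7)(x-1)=-x-3$ | $-5a=0$ | $m=7$ |
| $3$ | $\Psi\phi^{(7)}$ | $7$ | $(4x+7)x=3x+4$ | $5+5a=0$ | $m=13$ |
| $4$ | $\Psi$ | $1$ | $4x+7$ | $5+10a=0$ | $m=9$ |

Step 1 excluded $m=9$. Hence $m=7$ or $m=13$, as required.

## 6. Cusp forms of weight one

It remains to prove the vanishing statement used in §3.

**Proposition 4** (Skoruppa). *Every Jacobi cusp form of weight $1$ and positive integer index is zero.*

*Proof.* Suppose not, and let $m$ be the least index for which the space $S$ of such forms is non-zero.

**An integral eigenform.** The space $S$ is cut out from the weak forms of weight $1$ and index $m$ by the vanishing of certain Fourier coefficients. By (F3) it has a finite basis with integer coefficients. The commuting operators $T_\ell$, for $\ell\nmid2m$, have rational matrices in this basis. So they have a common eigenform $f\ne0$ whose coefficients $C(D,r)$ are integers of a number field $K$. Write $\ell\,T_\ell f=\lambda_\ell f$, with $\lambda_\ell\in K$.

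**Only one quadratic field occurs.** Suppose $C(D,r)\neq0$. Then $D<0$. Let $\Delta$ be the discriminant of $\mathbb Q(\sqrt D)$.

Fix a prime $\ell\nmid2m$. Write $D=\ell^{2s}D'$ with $\ell^2\nmid D'$, and choose $r'$ with $r\equiv\ell^sr'\pmod{2m}$. Put
$$x_j=C(\ell^{2j}D',\ell^jr'),\qquad \varepsilon=\Big(\frac{D'}{\ell}\Big)=\Big(\frac{\Delta}{\ell}\Big).$$
Then $x_s\ne0$, and (F4) with $k=1$ gives
$$\lambda_\ell x_0=\ell x_1+\varepsilon x_0,\qquad \lambda_\ell x_j=\ell x_{j+1}+x_{j-1}\quad(j\ge1).$$

Let $|\cdot|$ be an $\ell$-adic absolute value on $K$. Since the $x_j$ are integers of $K$, the maximum of $|x_j|$ is attained. Let $j$ be the first index where it is attained.

The relation at $j+1$ gives $|\lambda_\ell x_{j+1}|=|x_j|$, so $|\lambda_\ell|\ge1$. If $j\ge1$, the relation at $j$ gives $|\lambda_\ell x_j|<|x_j|$, a contradiction. Thus $j=0$, and the first relation gives $|\lambda_\ell-\varepsilon|<1$.

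It follows that $\varepsilon\ne0$. Since $\ell$ is odd, it also follows that $\varepsilon$ is determined by $\lambda_\ell$. So for every prime $\ell\nmid2m$, the symbol $\big(\frac{\Delta}{\ell}\big)$ is non-zero and independent of $(D,r)$. A primitive Dirichlet character is determined by its values at all but finitely many primes. Hence $\Delta$ is independent of $(D,r)$, and every prime factor of $\Delta$ divides $2m$.

**Lowering the index.** Since $\Delta\le-3$, some prime $p$ divides $\Delta$. For every term $q^ny^r$ of $f$, this prime divides both $D$ and $4mn$, so it divides $r$. Therefore $\tilde f(\tau,z)=f(\tau,z/p)$ has period $1$ in $z$. It also satisfies (M) with weight $1$ and index $m'=m/p^2$.

Apply (M) for $\tau\mapsto-1/\tau$ at the points $z$ and $z+\tau$. The two left sides agree by periodicity, so
$$\tilde f(\tau,z+\tau)=e\big(-m'(\tau+2z)\big)\,\tilde f(\tau,z).$$
Replacing $\tau$ by $\tau+1$ shows that $e(m')=1$. Thus $m'$ is a positive integer, and $\tilde f$ satisfies (E) with index $m'$. Its terms have discriminants $D/p^2<0$. So $\tilde f$ is a non-zero cusp form of weight $1$ and index $m'<m$, a contradiction. ∎

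This completes the proof of the Theorem. The dimension is at most $1$ by §3, it is non-zero for $m\in\{2,3,4,5,7,13\}$ by §4, and it is zero for all other $m$ by §5.

## References

* **[CD]** M. C. N. Cheng and J. F. R. Duncan, *Optimal mock Jacobi theta functions*, Adv. Math. 372 (2020); arXiv:1605.04480.
* **[CDH]** M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, *Umbral moonshine*, Commun. Number Theory Phys. 8 (2014); arXiv:1204.2779.
* **[DO]** J. F. R. Duncan and A. O'Desky, *Super vertex algebras, meromorphic Jacobi forms and umbral moonshine*, arXiv:1705.09333.
* **[EZ]** M. Eichler and D. Zagier, *The Theory of Jacobi Forms*, Birkhäuser, 1985.
* **[G]** V. Gritsenko, *Elliptic genus of Calabi–Yau manifolds and Jacobi and Siegel modular forms*, Algebra i Analiz 11 (1999), no. 5, 100–125; arXiv:math/9906190.
* **[LW]** J. Li and H. Wang, *Jacobi forms of weight one on $\Gamma_0(N)$*, arXiv:2410.13208.
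* **[Sk]** N.-P. Skoruppa, *Über den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts*, Bonner Math. Schriften 159, 1985.
* **[SS]** J.-P. Serre and H. M. Stark, *Modular forms of weight 1/2*, in Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer, 1977.
* **[SZ]** N.-P. Skoruppa and D. Zagier, *Jacobi forms and a certain space of modular forms*, Invent. Math. 94 (1988), 113–146.
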